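\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\FDP}{\operatorname{FDP}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hq}{\widehat q}
\newcommand{\clip}{_{[q_{\min},q_{\max}]}}

\begin{document}
\title{Exact and Optimal Discovery Targeting\\ with Conditional False Discovery Rate Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An investigator who can follow up $K$ of $m$ hypotheses wants $K$ discoveries, and a false discovery rate level that is valid given its reported value. Gao (2026) obtained this conditional guarantee for independent uniform null p-values, with a number of discoveries that misses $K$ by order $m^{1/2}$. We show that it suffices to compute the level from an order statistic of randomly shifted rank. The guarantee then holds for all superuniform nulls, including discrete ones. Exactly $K$ discoveries are returned with a probability that is explicit and, up to one rank, the best possible in finite samples. Asymptotically this probability tends to one at no first-order cost in the level. We also determine the exact local minimax trade-off between the mean squared errors of the count and the level, over all procedures with the guarantee, and attain it. The optimal rule reduces the excess risk of the earlier procedure by at least 39\%. Independence cannot be weakened to positive regression dependence.
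\end{abstract}

\section{Introduction}

A screening study usually ends with a list of candidates for a second, more expensive experiment, and the capacity of that experiment fixes the length $K$ of the list. The procedure of \citet{BH95} (BH) runs in the other direction: the false discovery rate (FDR) level comes first, and the length is whatever the data allow. One could reject the $K$ smallest of the $m$ p-values and report $mP_{(K)}/K$, or the corresponding q-value \citep{Storey02}. This is not an error guarantee given the reported number. If all hypotheses are null, the false discovery proportion (FDP) is one, however small that number is.

Simultaneous FDP bounds allow the list to be chosen after seeing the data \citep{GS11,KR20,SJC26}. So do e-values \citep{WR22,ZS26}, which bound the expected ratio of the FDP to the reported level. \citet{Ramdas26} treats BH at levels that are nonincreasing in the p-values, whereas a level that targets $K$ increases with them. The closest work is that of \citet{Gao26}, who posed the problem studied here. By pooling the p-values with $B$ synthetic nulls, Gao constructs a level $\hq$ and a rejection set $S$ such that
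\begin{equation}\label{eq:guarantee}
\E\{\FDP(S)\mid\hq\}\le\frac{m_0}{m}\,\hq\quad\text{a.s.},
\end{equation}
where $m_0$ is the number of true nulls. Three questions remain. The null p-values must be uniform or have nondecreasing densities, which excludes discrete tests. The count $|S|$ fluctuates around $K$ on the scale $m^{1/2}$. Finally, there is no lower bound to say how much of this error is unavoidable.

We answer these questions with a procedure that needs no synthetic nulls. Its simplest version draws $J$ uniformly from $\{K,\ldots,K+L\}$, reports $mP_{(J)}/K$, and rejects the $K$ smallest p-values unless $J=K$.
\begin{itemize}
\item For FDR control, we prove \eqref{eq:guarantee} for all superuniform nulls and every distribution of $J$, after an explicit adjustment of the p-values (Theorem~\ref{thm:control}). The pooling procedure can fail for such nulls (Remark~\ref{rem:discrete}). Under positive regression dependence, no procedure can both control and target (Proposition~\ref{prop:prds}).
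\item For exact targeting, we give finite-sample upper and lower bounds, one rank apart, on the probability of returning the $K$ smallest p-values (Theorem~\ref{thm:exact}). This probability can tend to one while $\hq$ is as accurate as $mP_{(K)}/K$ to first order (Proposition~\ref{prop:efficient}).
\item For the mean squared errors studied by Gao, we find the local minimax risk, including its constant, over all procedures satisfying \eqref{eq:guarantee}. One distribution of $J$ attains it (Theorem~\ref{thm:minimax}), and the pooling procedure does not, for any $B$ of order $m$.
\end{itemize}

Several ingredients come from elsewhere. Randomizing a selection to permit inference after it goes back to \citet{TT18}; see also \citet{ZJ23} and \citet{PW26}. Our FDR proof conditions on all p-values but one, as in \citet{FL22}. Noise on ranks is used in differential privacy \citep{FDY22}, and the geometric weights and the recursion in Theorem~\ref{thm:exact} parallel optimal partition selection \citep{DVGM22}. The minimax bound uses the integration by parts behind the van Trees inequality \citep{GL95}.

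\medskip\noindent\textbf{Organization.}
Section~\ref{sec:problem} sets up the problem, Section~\ref{sec:method} defines the procedure, and Section~\ref{sec:theory} states the results. Appendix~\ref{sec:extensions} gives deterministic, adaptive and conformal versions, and Appendix~\ref{sec:proofs} contains the proofs.

\medskip\noindent\textbf{Notation.}
We write $x\vee y=\max(x,y)$, $x_+=x\vee0$, $x_-=(-x)_+$, $[x]_{[c,d]}=\min(d,c\vee x)$ and $\|X\|_2=(\E X^2)^{1/2}$. The vector $P$ without its $i$th coordinate is $P_{-i}$. Hypotheses are listed in increasing order of p-value, with ties broken by index, and the first $r$ are called the $r$ leading hypotheses.

\section{Problem formulation}\label{sec:problem}

Let $P=(P_1,\ldots,P_m)$ be p-values, and let $\mathcal H_0$ be the set of true nulls, of size $m_0$. A procedure maps $P$ and an independent random seed to a level $\hq\in[0,1]$ and a set $S$ of size $R$. Put $\FDP(S)=|S\cap\mathcal H_0|/(R\vee1)$. The investigator fixes a target $1\le K<m$ and limits $0\le q_{\min}<q_{\max}<1$ on the level.

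\begin{assumption}\label{ass:null}
$\Pr(P_i\le u\mid P_{-i})\le u$ for all $i\in\mathcal H_0$ and $u\in[0,1]$.
\end{assumption}

This holds for independent p-values with superuniform nulls, and it places no restriction on the dependence among the non-nulls.

Our lower bounds apply to a wider class. Call a procedure \emph{valid} if \eqref{eq:guarantee} holds whenever the p-values are independent and the null ones are uniform. The non-null distributions are arbitrary and may be point masses. Validity is the conclusion of Theorem~1 of \citet{Gao26}.

\section{Method}\label{sec:method}

Fix a distribution $(\gamma_1,\ldots,\gamma_m)$ on the ranks, put $\gamma_0=0$, and fix $\epsilon\ge0$. Draw $J$ from $\gamma$, independently of the data, and report
\begin{equation}\label{eq:level}
\hq=\bigl[(1+\epsilon)\,mP_{(J)}/K\bigr]\clip .
\end{equation}
Moving one p-value from above $P_{(J)}$ to below it raises the rank of that value by one. If the two ranks are equally likely to be drawn, then $\hq$ does not reveal on which side the moved p-value lies. The discrepancy that must be corrected is therefore
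\[
\rho=\min(1,\gamma_{J-1}/\gamma_J).
\]
If $\rho=0$, reject nothing. Otherwise divide the odds of each p-value by $\rho$ and apply a truncated BH rule:
\begin{equation}\label{eq:rule}
\widetilde P_i=\frac{P_i}{P_i+\rho(1-P_i)},\qquad
R=\max\Bigl\{r\le\min(K,J-1):\widetilde P_{(r)}\le\frac{\hq\,r}{m}\Bigr\},
\end{equation}
with $\max\emptyset=0$. The set $S$ consists of the $R$ leading hypotheses. We use two choices of $\gamma$.

\paragraph{Geometric rule.} For an integer $0\le L\le m-K$, take $\gamma_j\propto(1+\epsilon)^j$ on $\{K,\ldots,K+L\}$. The case $\epsilon=0$ is the \emph{uniform rule} of the introduction. These rules aim at exactly $K$ rejections.

\paragraph{Smooth rule.} Let $\mathcal G$ be the class of densities $g$ on $\mathbb R$ with finite fourth moment that, for some $b>0$ and $A<\infty$, vanish on $(b,\infty)$ and are positive and continuously differentiable on $(-\infty,b]$, with
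\[
0\le g'(w)/g(w)\le A(1+|w|).
\]
For $g\in\mathcal G$, take $\epsilon=0$ and $\gamma_j\propto g\{(j-K)/\widehat\sigma\}$. This rule aims at a small mean squared error of $R$.

Any prespecified scale $\widehat\sigma$ gives FDR control. For asymptotic optimality we estimate it from a pilot, the first $n=\lceil m^{1/3}\rceil$ p-values by index. With $\widehat F_n$ their empirical distribution function and $\widehat t$ their $K/m$-quantile, set
\[
\widehat f=n^{1/4}\{\widehat F_n(\widehat t+n^{-1/4})-\widehat F_n(\widehat t)\},\qquad
\widehat\sigma=1\vee\{m\widehat f\,\widehat t(1-\widehat t)\}^{1/2}.
\]
The pilot p-values are then replaced by one before \eqref{eq:level} and \eqref{eq:rule} are applied.

\section{FDR control and optimality}\label{sec:theory}

\subsection{Conditional FDR control}

\begin{theorem}[Conditional FDR control]\label{thm:control}
Under Assumption~\ref{ass:null}, the procedure \eqref{eq:level}--\eqref{eq:rule} satisfies \eqref{eq:guarantee} for every $m$, $K$, $\gamma$ and $\epsilon$. So does the smooth rule with estimated scale.
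\end{theorem}

\begin{remark}\label{rem:discrete}
The pooling procedure does not satisfy \eqref{eq:guarantee} under Assumption~\ref{ass:null}. It draws independent uniform $U_1,\ldots,U_B$ and finds the smallest $s$ for which at least $K+Bs$ pooled values are at most $s$. It then applies BH at level $\hq=[m(1+Bs)/\{K(B+1)\}]\clip$ to the values $(1+\#\{b:U_b\le P_i\})/(B+1)$.

Take $K=1$, $q_{\min}=0$ and $B>2m/q_{\max}$, and let all hypotheses be null. Let $P_1=1/B$ with probability $1/B$ and $P_1=1$ otherwise, and let the other p-values equal one. Up to a null set, $\hq=2m/(B+1)$ if and only if $P_1=1/B$ and exactly one $U_b$ is below $1/B$. On this event of positive probability, the first hypothesis has transformed value $2/(B+1)=\hq/m$ and is rejected. The conditional FDR is one, at an arbitrarily small level.
\end{remark}

At a fixed level, BH also controls the FDR under positive regression dependence (PRDS), which requires $\Pr(P\in U\mid P_i=u)$ to be nondecreasing in $u$ for all null $i$ and increasing sets $U$ \citep{BY01}. This has no analogue for a targeted level.

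\begin{proposition}\label{prop:prds}
Let $F_1,F_2,\ldots$ have uniformly bounded densities, and let $q_1,q_2,\ldots$ be distinct numbers with $\sup_kq_k<1$. No sequence of procedures, indexed by $m$, has both of the following properties.
\begin{enumerate}
\item[(a)] $\E\{\FDP(S)\mid\hq\}\le\hq$ for all PRDS vectors with marginally superuniform nulls.
\item[(b)] For each $k$, under i.i.d.\ sampling from $F_k$, $\Pr(R\ge1)\to1$ and $\hq\to q_k$ in probability.
\end{enumerate}
\end{proposition}

\subsection{Exact targeting}

Say that a procedure \emph{succeeds} if $|S|=K$ and no p-value outside $S$ is smaller than a p-value in $S$. Put
\[
\delta_L=\Bigl\{\sum_{j=0}^L(1+\epsilon)^j\Bigr\}^{-1}.
\]

\begin{theorem}[Finite-sample optimality]\label{thm:exact}
\leavevmode
\begin{enumerate}
\item[(a)] For every data vector $p$ with $(1+\epsilon)mp_{(K+L)}/K\le q_{\max}$, the geometric rule reports $\hq\le q_{\min}\vee\{(1+\epsilon)mp_{(K+L)}/K\}$ and succeeds with probability $1-\delta_L$.
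\item[(b)] Let $L\le K-2$, $m\ge K+2L+1$ and $\tau\in(0,1)$. Suppose that, for every $p$ with $p_{(K+L)}\le\tau$, a valid procedure reports $\hq\le(1+\epsilon)mp_{(K+L)}/K$ and succeeds with probability at least $1-\delta$. Then $\delta\ge\delta_{L+1}$.
\end{enumerate}
\end{theorem}

For $\epsilon=0$ and $q_{\min}=0$, the smallest possible failure probability thus lies between $1/(L+2)$ and $1/(L+1)$. For $\epsilon>0$ it decays geometrically in $L$. With $K=1000$, $L=50$ and $\epsilon=0.05$, for instance, the rule succeeds with probability above $0.995$ whenever the cap is not reached. Part (a) involves no model, so it applies equally when $K$ is much smaller than $m$.

For comparison with Proposition~1 of \citet{Gao26}, we adopt the sampling model used there.

\begin{assumption}\label{ass:model}
The p-values are i.i.d.\ from $F$ with density $f$, and $K/m\to\kappa\in(0,1)$. At the point $t_\kappa$ with $F(t_\kappa)=\kappa$, the density is continuous and positive, and $q_{\min}<t_\kappa/\kappa<q_{\max}$.
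\end{assumption}

Let $t=F^{-1}(K/m)$, and let $q_*=mt/K$ be the oracle level.

\begin{proposition}\label{prop:efficient}
Under Assumption~\ref{ass:model}, the uniform rule with $L\to\infty$ and $L=o(m^{1/2})$ satisfies
\[
\Pr(R=K)\to1,\qquad
m^{1/2}\|\hq-q_*\|_2\to\frac{\{\kappa(1-\kappa)\}^{1/2}}{\kappa f(t_\kappa)}.
\]
\end{proposition}

For the pooling procedure with $B/m\to\beta>0$, the term $\kappa(1-\kappa)$ becomes $\kappa(1-\kappa)+\beta t_\kappa(1-t_\kappa)$. Its count error is of order $m^{1/2}$, and the two-sided bound on that error requires $F$ to be concave.

\subsection{Asymptotic optimality}

The uniform rule fails rarely, but when it fails it rejects nothing. Mean squared error penalizes such failures heavily, and under that loss the two errors trade off.

\begin{assumption}\label{ass:concave}
The density $f$ is continuous and strictly decreasing on $(0,1]$, and $f(1)>0$.
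\end{assumption}

This covers one-sided tests of a Gaussian shift with a positive proportion of nulls. Put
\[
a=\frac{mtf(t)}K\in(0,1),\qquad\sigma^2=mf(t)t(1-t),\qquad
v=\frac{\kappa(1-\kappa)}{f(t_\kappa)t_\kappa(1-t_\kappa)}.
\]
At a single $F$, the constant level $q_*$ has no error, so a lower bound must range over a neighbourhood. For $\theta\in[0,C]^2$ and large $m$, let $F_\theta$ have the decreasing density
\[
f_\theta(u)=f(u)+m^{-1/2}\bigl[\theta_1(\ind\{u\le t\}-t)+\theta_2f(u)(\ind\{u\le t\}-K/m)\bigr].
\]
Its oracle level is $q_\theta=mF_\theta^{-1}(K/m)/K$. Under i.i.d.\ sampling from $F_\theta$, the standardized errors of the count and the level are
\[
D=\frac{(1-a)(R-K)}{\sigma},\qquad Q=\frac{Kf(t)(\hq-q_\theta)}{\sigma}.
\]
In these units, Proposition~1 of \citet{Gao26} states that the pooling procedure has, at $\theta=0$,
\begin{equation}\label{eq:gao}
\E D^2\to(s+1/s)^2,\qquad\E Q^2\to v+s^2,\qquad s^2=\beta/f(t_\kappa).
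\end{equation}
Fix a weight $\lambda>0$, and put $\omega=(1+\lambda)^{1/2}$. We call $\E(D^2+\lambda Q^2)-\lambda v$ the \emph{excess risk}. By \eqref{eq:gao}, the best choice of $\beta$ gives limiting excess risk $2+2\omega$.

For $g\in\mathcal G$, define
\[
\mathcal D(g)=\int_{-\infty}^b\{g'(w)/g(w)-w\}_+^2\,g(w)\,dw,\qquad
\mathcal V(g)=\int_{-\infty}^bw^2g(w)\,dw.
\]
The optimal $g$ is built from the functions
\[
\Psi_\alpha(z)=\int_0^\infty u^{\alpha-1}e^{-u^2/2+zu}\,du,\qquad M_\alpha=\Psi_\alpha'/\Psi_\alpha\qquad(\alpha>0).
\]

\begin{lemma}\label{lem:constant}
There is a unique $\alpha\in(0,1)$ for which
\[
h(w)=2\omega^{1/2}M_\alpha(\omega^{1/2}w)-(1+\omega)w
\]
has minimum zero over $\mathbb R$. The minimum is attained at a single point $b>0$, and
\[
\Lambda:=2+2\omega-4\alpha\omega=\lambda b^2.
\]
The density $g_\lambda(w)\propto e^{-\omega w^2/2}\,\Psi_\alpha(\omega^{1/2}w)^2\,\ind\{w\le b\}$ belongs to $\mathcal G$, and $\mathcal D(g_\lambda)+\lambda\mathcal V(g_\lambda)=\Lambda$.
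\end{lemma}

A tangency condition of the same kind appears in the Neumann problem for a harmonic oscillator on a half-line \citep{DH93}.

\begin{theorem}[Local minimax risk]\label{thm:minimax}
Suppose that Assumptions~\ref{ass:model} and~\ref{ass:concave} hold.
\begin{enumerate}
\item[(a)] Every sequence of valid procedures satisfies
\[
\lim_{C\to\infty}\liminf_{m\to\infty}\sup_{\theta\in[0,C]^2}\E_\theta(D_-^2+\lambda Q^2)\ge\lambda v+\Lambda.
\]
\item[(b)] For every $g\in\mathcal G$ and $C<\infty$, the smooth rule satisfies
\[
\E_\theta Q^2=v+\mathcal V(g)+o(1),\qquad\E_\theta D^2\le\mathcal D(g)+o(1),
\]
uniformly in $\theta\in[0,C]^2$.
\end{enumerate}
Hence the local minimax excess risk equals $\Lambda$, and the smooth rule with $g=g_\lambda$ attains it.
\end{theorem}

The lower bound allows arbitrary rejection sets and procedures designed with knowledge of $F$, and it charges only for falling short of $K$. The optimal rule does not use $F$.

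\begin{corollary}\label{cor:compare}
Let $c=1-2/\pi$.
\begin{enumerate}
\item[(a)] For every $s>0$, some $g\in\mathcal G$ has $\mathcal V(g)=s^2$ and $\mathcal D(g)\le s^2+2c+c/s^2<(s+1/s)^2$.
\item[(b)] For every $\lambda>0$, $\Lambda\le c^{1/2}(2+2\omega)<0.61\,(2+2\omega)$.
\item[(c)] Some $g\in\mathcal G$ has $\mathcal V(g)=\mathcal D(g)=1$.
\item[(d)] For every $s\ge1$, some $g\in\mathcal G$ has $\mathcal V(g)\le s^2$ and $\mathcal D(g)\le2(2\pi)^{1/2}s/(e^{s^2/2}-1)$.
\end{enumerate}
\end{corollary}

By (a), every pooling procedure in \eqref{eq:gao} is improved in the count at the same error in the level. Its count error is never below $4$, the value at $s=1$. Part (c) reduces that value to $1$, and part (d) shows that there is no positive floor. Some of the gain comes from never rejecting more than $K$ hypotheses.

\section{Conclusion}

A random shift of the rank at which the level is computed gives conditional FDR control for all superuniform nulls. The shift can be chosen to return exactly $K$ discoveries with nearly optimal probability, or to attain the minimax mean squared error.

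Theorem~\ref{thm:exact} leaves a gap of one rank. Both lower bounds use the factor $m_0/m$ in \eqref{eq:guarantee}, and we have not determined the optimal trade-off for procedures that spend this factor by estimating the null proportion. The results here are theoretical, and we report no simulations.

\appendix

\section{Extensions}\label{sec:extensions}

\subsection{A deterministic rule}

Rounding can replace randomization, much as in the propose-test-release method of \citet{DL09}. Fix a finite set $\mathcal Q\subset[q_{\min},q_{\max}]$. Let $\hq$ be the smallest element of $\mathcal Q$ that is at least $mP_{(K)}/K$, or $\max\mathcal Q$ if there is none. Reject the $K$ leading hypotheses if $mP_{(K+1)}/K\le\hq$, and otherwise reject nothing.

\begin{theorem}\label{thm:round}
Under Assumption~\ref{ass:null}, this rule satisfies \eqref{eq:guarantee}. If $\mathcal Q$ is the grid of spacing $L/m$ on $[q_{\min},q_{\max}]$, then Proposition~\ref{prop:efficient} also holds for it.
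\end{theorem}

\subsection{A null proportion estimate}

Fix $\tau\in(0,1)$ and $L\le m-K$, and let $N_\tau=\#\{i:P_i>\tau\}$. Draw $G$ uniformly from $\{0,\ldots,L\}$. The same draw perturbs the rank and the estimator of \citet{Storey02}:
\[
q^{\rm raw}=\frac{(N_\tau+G)P_{(K+G)}}{K(1-\tau)},\qquad\hq=[q^{\rm raw}]\clip .
\]
Reject the $K$ leading hypotheses if $G\ge1$, $P_{(K+G)}\le\tau$ and $q^{\rm raw}\le q_{\max}$, and otherwise reject nothing.

\begin{theorem}\label{thm:adaptive}
Under Assumption~\ref{ass:null}, this rule satisfies $\E\{\FDP(S)\mid\hq\}\le\hq$ a.s.
\end{theorem}

\subsection{Conformal scores}

Let $X_1,\ldots,X_m$ be test scores and $Z_1,\ldots,Z_B$ null reference scores, as in \citet{Bates23}, with small scores being significant. Draw $G$ as above, let $N_Z=\#\{b:Z_b<X_{(K+G)}\}$, and put
\[
q^{\rm raw}=\frac{m(N_Z+G)}{K(B+1)},\qquad\hq=[q^{\rm raw}]\clip .
\]
Reject the $K$ smallest test scores if $G\ge1$ and $q^{\rm raw}\le q_{\max}$, and otherwise reject nothing. In contrast to the conformal procedure of \citet{Gao26}, the reference sample is not split.

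\begin{theorem}\label{thm:conformal}
Suppose that there are no ties almost surely and that, for each $i\in\mathcal H_0$, the vector $(X_i,Z_1,\ldots,Z_B)$ is exchangeable given $X_{-i}$. Then this rule satisfies \eqref{eq:guarantee}.
\end{theorem}

\section{Proofs}\label{sec:proofs}

We use the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality: the empirical distribution function of $n$ i.i.d.\ observations from $F$ satisfies $\Pr(\sup|\widehat F_n-F|>x)\le2e^{-2nx^2}$ \citep{Massart90}. The letters $A$ and $c$ denote positive constants that may change from line to line.

\subsection{Conditional FDR control}

To prove \eqref{eq:guarantee}, it suffices to show that, for each $i\in\mathcal H_0$ and each bounded measurable $H\ge0$,
\begin{equation}\label{eq:one}
\E\Bigl[\frac{\ind\{i\in S\}}{R\vee1}H(\hq)\Bigr]\le\E\Bigl[\frac{\hq}{m}H(\hq)\Bigr].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:control}]
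Let $I$ be the hypothesis in position $J$. Fix $i\in\mathcal H_0$ and condition on $P_{-i}$. If $I=i$, then $i\notin S$ because $R<J$. Fix $k\ne i$, let $j$ be the position of $k$ among the hypotheses other than $i$, and let $\mathcal B$ be the event that $i$ precedes $k$. Then
\[
\Pr(I=k\mid P)=\gamma_{j+1}\ind\{\mathcal B\}+\gamma_j\ind\{\mathcal B^c\}.
\]
On $\{I=k\}$ the level is a function of $P_k$, so it equals a constant $q$. Rejection of $i$ requires $\mathcal B$, in which case $J=j+1$. We may therefore assume that $\gamma_{j+1}>0$ and $\rho_0=\min(1,\gamma_j/\gamma_{j+1})>0$.

Let $r_0$ be the count in \eqref{eq:rule} computed with $\hq=q$, $\rho=\rho_0$, $J=j+1$ and $P_i$ replaced by zero. It does not depend on $P_i$. If $I=k$ and $i\in S$, this replacement does not increase $P_{(R)}$ and does not change any later order statistic, so $R=r_0$. Write $\varphi(x)=x/\{x+\rho_0(1-x)\}$, an increasing bijection of $[0,1]$. On $\{I=k\}$, rejection of $i$ thus implies $R=r_0\ge1$ and the event
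\[
\mathcal E=\mathcal B\cap\{\varphi(P_i)\le qr_0/m\}.
\]
Let $u=\Pr(\mathcal E\mid P_{-i})$. Assumption~\ref{ass:null} gives $u\le\varphi^{-1}(qr_0/m)$. Also
\[
\Pr(\mathcal E,I=k\mid P_{-i})=u\gamma_{j+1},\qquad
\Pr(\mathcal E^c,I=k\mid P_{-i})\ge(1-u)\rho_0\gamma_{j+1}.
\]
Hence $\Pr(\mathcal E\mid P_{-i},I=k)\le\varphi(u)\le qr_0/m$. It follows that
\[
\E\Bigl[\frac{\ind\{i\in S\}}{R\vee1}\Bigm|P_{-i},I=k\Bigr]\le\frac qm,
\]
which gives \eqref{eq:one}.

For the smooth rule, condition on the pilot. Then $\gamma$ is fixed, and the vector with the pilot coordinates replaced by one satisfies Assumption~\ref{ass:null}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prds}]
Let $\bar f$ bound the densities, and choose $q'\in(\sup_kq_k,1)$. Take an integer $n>\bar fq'/(1-q')$ and disjoint neighbourhoods $O_1,\ldots,O_n$ of $q_1,\ldots,q_n$ in $[0,q']$.

Fix $k\le n$ and let all hypotheses be null. With probability $1/\bar f$ draw the p-values i.i.d.\ from $F_k$, and otherwise set them all to one. The marginals are superuniform. Given $P_i=u<1$ the other coordinates are i.i.d.\ from $F_k$, and given $P_i=1$ they all equal one, so the vector is PRDS. Write $\Pr_{\mathbf1}$ for probability when all p-values equal one. By (b) and then (a),
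\[
\frac{1-o(1)}{\bar f}\le\E[\FDP(S)\ind\{\hq\in O_k\}]\le q'\Bigl\{\frac1{\bar f}+{\Pr}_{\mathbf1}(\hq\in O_k)\Bigr\}.
\]
Thus $\Pr_{\mathbf1}(\hq\in O_k)\ge(1-q')/(\bar fq')-o(1)$. For large $m$, the probabilities of these $n$ disjoint events sum to more than one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}, first claim]
Fix $i\in\mathcal H_0$ and condition on $P_{-i}$. Let $x$ be the $K$th smallest entry of $P_{-i}$, and let $q$ be the smallest element of $\mathcal Q$ with $q\ge mx/K$. If there is none, $i$ is never rejected. Otherwise put $y=Kq/m$.

If $i\in S$, then $x=P_{(K+1)}$, $\hq=q$ and $P_i\le y$. Thus $u=\Pr(i\in S\mid P_{-i})\le y$. If $P_i>y$, then $P_{(K)}=x$, and again $\hq=q$. Hence $\Pr(\hq=q\mid P_{-i})\ge u+1-y$. Since $u\le y(u+1-y)$ and $y/K=q/m$, \eqref{eq:one} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Let $I$ be the hypothesis in position $K+G$. Fix $i\in\mathcal H_0$, condition on $P_{-i}$, and let $k$ and $j$ be as in the proof of Theorem~\ref{thm:control}. Put $\ell=j+1-K$.

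If $\{i\in S,I=k\}$ can occur, then $1\le\ell\le L$ and $P_k\le\tau$. On this event $G=\ell$, $P_i\le P_k$, and $q^{\rm raw}$ takes a fixed value that is at most $q_{\max}$. Its conditional probability is at most $P_k/(L+1)$. The event $\{P_i>\tau,G=\ell-1\}$ has conditional probability at least $(1-\tau)/(L+1)$. It also gives $I=k$ and the same value of $N_\tau+G$, and hence the same $q^{\rm raw}$. Summing over $k$,
\[
\E[\ind\{i\in S\}H(\hq)]\le\E\Bigl[\frac{P_I\ind\{P_i>\tau\}}{1-\tau}\ind\{q^{\rm raw}\le q_{\max}\}H(\hq)\Bigr].
\]
Sum over $i\in\mathcal H_0$ and divide by $K$. As there are at most $N_\tau+G$ nulls above $\tau$,
\[
\E[\FDP(S)H(\hq)]\le\E[q^{\rm raw}\ind\{q^{\rm raw}\le q_{\max}\}H(\hq)]\le\E[\hq H(\hq)].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conformal}]
Fix $i\in\mathcal H_0$. Condition on $X_{-i}$ and on the unordered set $\{X_i,Z_1,\ldots,Z_B\}$, on which $X_i$ is then uniform. Define $I$, $k$ and $j$ as before, and let $d$ be the number of elements of the set below $X_k$. On $\{I=k\}$,
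\[
(N_Z,G)=\begin{cases}(d-1,\ j+1-K)&\text{if }X_i<X_k,\\(d,\ j-K)&\text{if }X_i>X_k.\end{cases}
\]
So $N_Z+G=d+j-K$ is constant there, and so is $\hq$.

If $i$ can be rejected with $I=k$, then $K\le j<K+L$ and $q^{\rm raw}\le\hq$. Both values of $G$ then have probability $1/(L+1)$, so the conditional probability of $X_i<X_k$ given $I=k$ is
\[
\frac d{B+1}\le\frac{d+j-K}{B+1}\le\frac{K\hq}m .
\]
Rejection of $i$ requires $X_i<X_k$ and has $R=K$, so \eqref{eq:one} follows.
\end{proof}

\subsection{Exact targeting}

Both lower bounds rest on the following observation.

\begin{lemma}\label{lem:single}
For a valid procedure, \eqref{eq:one} holds for every $i$ whenever $P_i$ is uniform and independent of $P_{-i}$. The function $H$ may also depend on $P_{-i}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:guarantee} with $\mathcal H_0=\{i\}$ and the other p-values fixed at $p_{-i}$. Multiply by $H(\hq,p_{-i})$, take expectations, and integrate over $p_{-i}$.
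\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(a) The bound on $\hq$ holds because $J\le K+L$. We have $\Pr(J=K)=\delta_L$, and $\rho=0$ in that case. If $J>K$, then $\rho=1/(1+\epsilon)$ and
\[
\widetilde P_{(K)}\le(1+\epsilon)p_{(K)}\le(1+\epsilon)p_{(J)}\le\hq K/m,
\]
so $R=K$.

(b) Fix $0<u<\tau$ and put $q_u=(1+\epsilon)mu/K$. For $K-L-2\le k\le K-1$, let $\Pr_k$ be the law of independent p-values such that
\begin{itemize}
\item $P_1,\ldots,P_k$ are uniform on $(0,u)$, and $P_{k+1},\ldots,P_{K-1}$ are uniform on $(u,1)$;
\item the next $L+1$ equal $u$, and the remaining $m-K-L\ge L+1$ are uniform on $(u,\tau)$.
\end{itemize}
Under each of these laws, $P_{(K+L)}\le\tau$. Put
\[
x_k={\Pr}_k(\hq\le q_u),\qquad y_k={\Pr}_k(\hq\le q_u,\ \text{success}).
\]
Then $x_k\le y_k+\delta$. Also $x_{K-1}=1$, because $P_{(K+L)}=u$ under $\Pr_{K-1}$.

For $k\le K-2$, the coordinate $P_{k+1}$ is uniform and independent of the rest under the mixture $u\Pr_{k+1}+(1-u)\Pr_k$. Under $\Pr_{k+1}$ it is among the $K-1$ smallest, so success implies its rejection. Lemma~\ref{lem:single} with $H=\ind\{\hq\le q_u\}$ gives
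\[
\frac{uy_{k+1}}K\le\frac{q_u}m\{ux_{k+1}+(1-u)x_k\}.
\]
Therefore $x_{k+1}\le\delta+(1+\epsilon)(x_k+u)$.

For $k=K-L-2$, only $K-1$ p-values are at most $u$, so success requires rejecting one of the others. Each of those has density at most $1/(\tau-u)$. By Lemma~\ref{lem:single}, each is rejected with $R=K$ and $\hq\le q_u$ with probability at most $Kq_u/\{m(\tau-u)\}=O(u)$. Thus $x_{K-L-2}\le\delta+O(u)$.

Apply the recursion $L+1$ times and let $u\to0$. This gives $1\le\delta\sum_{j=0}^{L+1}(1+\epsilon)^j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:efficient} and of the second claim of Theorem~\ref{thm:round}]
Let $\Delta=m^{1/2}\sup|\widehat F_m-F|$. By DKW, outside an event of probability $O(e^{-cm})$, the points $P_{(K)},\ldots,P_{(K+L)}$ lie in a fixed neighbourhood of $t_\kappa$ on which $f$ is bounded below and no clipping occurs. There, $m^{1/2}|P_{(J)}-t|\le A(1+\Delta)$. Hence $m(\hq-q_*)^2$ is uniformly integrable, and $\Pr(R\ne K)\le1/(L+1)+O(e^{-cm})$.

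Next, $0\le P_{(J)}-P_{(K)}\le P_{(K+L)}-P_{(K)}=O_p(L/m)=o_p(m^{-1/2})$. The limit now follows from the central limit theorem for sample quantiles, by which $m^{1/2}(P_{(K)}-t)$ tends in law to $N\{0,\kappa(1-\kappa)/f(t_\kappa)^2\}$.

For the deterministic rule, $|\hq-mP_{(K)}/K|\le L/m$ outside the same event, which gives the same limit. The rule then rejects nothing only if exactly $K$ p-values are at most $Kq/m$ for some $q\in\mathcal Q$ with $Kq/m$ in the neighbourhood. The values $F(Kq/m)$ for such $q$ are at least $cL/m$ apart. The function $p\mapsto\Pr\{\mathrm{Bin}(m,p)=K\}$ is unimodal, with integral $1/(m+1)$ and maximum $O(m^{-1/2})$. Its sum over these values is therefore $O(1/L+m^{-1/2})$.
\end{proof}

\subsection{Asymptotic optimality}

\begin{proof}[Proof of Lemma~\ref{lem:constant}]
The function $M_\alpha(z)$ is the mean of $u$ under the density proportional to the integrand of $\Psi_\alpha(z)$. It is positive and strictly increasing in both $z$ and $\alpha$, since the two derivatives are $\operatorname{var}(u)$ and $\operatorname{cov}(u,\log u)$. Integration by parts gives $\Psi_\alpha''=\alpha\Psi_\alpha+z\Psi_\alpha'$, so
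\begin{equation}\label{eq:M}
M_\alpha'=\alpha+zM_\alpha-M_\alpha^2.
\end{equation}

For $w\le0$ we have $h(w)>(1+\omega)|w|$. Laplace's method gives $M_\alpha(z)/z\to1$ as $z\to\infty$, so $h(w)\sim(\omega-1)w$ as $w\to\infty$. By monotonicity in $\alpha$, $h$ tends to infinity in both directions, locally uniformly in $\alpha$. Hence $\min h$ is attained, and it is continuous and strictly increasing in $\alpha$.

At $\alpha=1$, $M_1(z)$ is the mean of a $N(z,1)$ variable conditioned to be positive. Thus $M_1(z)>z$ and $\min h>0$. As $\alpha\to0$, $\Psi_\alpha(z)\to\infty$ while $\Psi_\alpha'(z)$ stays bounded, so $h(1)\to-(1+\omega)$. This proves that the required $\alpha$ exists and is unique.

Substituting \eqref{eq:M} into the definition of $h$ yields
\begin{equation}\label{eq:riccati}
2h'+2wh+h^2=\lambda w^2-\Lambda.
\end{equation}
A minimizer $b$ is positive and has $h(b)=h'(b)=0$. So $\lambda b^2=\Lambda$, and $b$ is unique.

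On $(-\infty,b]$, the function $M_\alpha(\omega^{1/2}w)$ is bounded and
\[
g_\lambda'/g_\lambda=2\omega^{1/2}M_\alpha(\omega^{1/2}w)-\omega w=h+w.
\]
The middle expression is positive for $w\le0$, and the last is positive for $w>0$. Since $g_\lambda$ also has a Gaussian left tail, $g_\lambda\in\mathcal G$. Finally, by \eqref{eq:riccati},
\[
\mathcal D(g_\lambda)+\lambda\mathcal V(g_\lambda)=\int_{-\infty}^b(h^2+\lambda w^2)g_\lambda
=\Lambda+2\int_{-\infty}^b(hg_\lambda)'=\Lambda.\qedhere
\]
\end{proof}

For the next proof, put $h_*(w)=h(w)\ind\{w\le b\}$. This function is nonnegative and continuously differentiable. It is Lipschitz, because \eqref{eq:M} bounds $M_\alpha'$ on left half-lines. By \eqref{eq:riccati} and $\lambda b^2=\Lambda$,
\begin{equation}\label{eq:certificate}
\lambda w^2-h_*^2-2wh_*-2h_*'\ge\Lambda\qquad(w\in\mathbb R).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}(a)]
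The left side is the limit of a nondecreasing function of $C$. Call it $r_*$, and assume that $r_*<\infty$. Fix $C$ and pass to a subsequence of $m$ along which the supremum is at most $r_*+o(1)$. Terms $O(\cdot)$ and $o(\cdot)$ may depend on $C$ and on the test function $\phi$ below. The constant $A$ depends on neither.

Give $\theta_1$ and $\theta_2$ independent priors with density $p(x)=(2/C)\sin^2(\pi x/C)$ on $[0,C]$. Expectations now include the prior. The scores are
\[
\dot\ell_1=m^{-1/2}\sum_i\frac{\ind\{P_i\le t\}-t}{f_\theta(P_i)},\qquad
\dot\ell_2=m^{-1/2}\sum_i\frac{(\ind\{P_i\le t\}-K/m)f(P_i)}{f_\theta(P_i)}.
\]
The prior vanishes at its endpoints and has Fisher information $4\pi^2/C^2$. For any bounded function $T$ of the data and the seed, integration by parts gives
\begin{equation}\label{eq:parts}
|\E(T\dot\ell_k)|=|\E\{Tp'(\theta_k)/p(\theta_k)\}|\le(2\pi/C)\|T\|_2\qquad(k=1,2).
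\end{equation}

\emph{Step 1: the level.} Let $N=\#\{i:P_i\le t\}$ and
\[
W=\frac{Kf(t)(\hq-q_*)+N-K}{\sigma},\qquad\Xi=\frac{N-mF_\theta(t)}{\sigma}.
\]
The statistic $W$ does not involve $\theta$. Continuity of $f$ gives $Kf(t)(q_\theta-q_*)=K-mF_\theta(t)+o(m^{1/2})$, so $Q=W-\Xi+o(1)$. Since $\E\Xi^2\to v$, we get $\|W\|_2\le A+o(1)$.

Given $\theta$, the difference $\Xi-m^{1/2}\dot\ell_2/\sigma$ is a sum of $m$ independent centred terms of size $O(1/m)$. It therefore tends to zero in $L^2$, and \eqref{eq:parts} gives $|\E(W\Xi)|\le A/C+o(1)$. Hence
\begin{equation}\label{eq:split}
\E(D_-^2+\lambda W^2)+\lambda v\le r_*+A/C+o(1).
\end{equation}
In particular, $\E(K-R)_+^2=O(m)$. We also have $\|\hq-q_*\|_2=O(m^{-1/2})$.

\emph{Step 2: validity.} Let $\phi$ be bounded, with two bounded derivatives and $\inf\phi>0$. The quantity $W-\ind\{P_i\le t\}/\sigma$ depends only on $\hq$ and $P_{-i}$. Put
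\[
z_i=\frac{\phi(W-\ind\{P_i\le t\}/\sigma)}{f_\theta(P_i)},\qquad
\mathcal L=\frac1{R\vee1}\sum_{i\in S}z_i,\qquad
\mathcal U=\frac{\hq}m\sum_iz_i.
\]
Weighting by $1/f_\theta(P_i)$ makes the $i$th coordinate uniform. So Lemma~\ref{lem:single}, summed over $i$, gives
\begin{equation}\label{eq:LU}
\E\mathcal L\le\E\mathcal U.
\end{equation}

To expand the two sides, write $\phi_0=\phi(W)$, $\phi_1=\phi(W-1/\sigma)$ and
\[
Y=\sum_i\frac1{f_\theta(P_i)},\qquad Y_1=\sum_{i:P_i\le t}\frac1{f_\theta(P_i)}.
\]
The summands are bounded, so $Y-m$, $Y_1-mt$ and $N-K$ are $O(m^{1/2})$ in $L^2$. We have $\mathcal U=(\hq/m)\{\phi_1Y+(\phi_0-\phi_1)(Y-Y_1)\}$ and $\phi_0-\phi_1=\phi'(W)/\sigma+O(1/m)$. Using $Kf(t)q_*(1-t)=\sigma^2$,
\begin{equation}\label{eq:U}
Kf(t)\,\mathcal U=\phi_1\{Kf(t)(\hq-q_*)+f(t)tY\}+\sigma\phi'(W)+O_{L^1}(1).
\end{equation}

For $\mathcal L$, put $z=\phi_1/f(t)$. If $R\ge1$, then, whatever the set $S$,
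\[
\mathcal L\ge z-\frac1R\sum_i(z-z_i)_+=z-\frac{\phi_1X+X'}R,
\]
where $X=N/f(t)-Y_1\in[0,m/f(t)]$ and $X'=\sum_{i:P_i>t}(z-z_i)_+$. Here we used $f_\theta\ge f\ge f(t)$ on $(0,t]$. On $(t,1]$ we have $f_\theta\le f$, so for $P_i>t$,
\[
z-z_i\le O(1/\sigma)-(\inf\phi)\{1/f(P_i)-1/f(t)\}.
\]
As $f$ is strictly decreasing, this is positive only for $P_i$ in a deterministic interval of length $o(1)$. Hence $\E X'=o(m/\sigma)=o(\sigma)$.

If $R\ge K/2$, then $1/R\le1/K+(K-R)_+/K^2+2(K-R)_+^2/K^3$. If $R<K/2$, then $\mathcal L\ge0$ and $(K-R)_+^2/K^2>1/4$. In both cases,
\[
\mathcal L\ge\phi_1\Bigl\{\frac1{f(t)}-\frac XK-\frac{X(K-R)_+}{K^2}\Bigr\}-\frac{2X'}K-O\Bigl\{\frac{(K-R)_+^2}{K^2}\Bigr\}.
\]
Since $f(t)X/K=1-a+O_{L^2}(m^{-1/2})$, this gives
\begin{equation}\label{eq:L}
Kf(t)\,\mathcal L\ge\phi_1\{K-N+f(t)Y_1-\sigma D_-\}-o_{L^1}(\sigma).
\end{equation}

Insert \eqref{eq:U} and \eqref{eq:L} into \eqref{eq:LU}, divide by $\sigma$, and replace $\phi_1$ by $\phi_0$ at a cost of $o(1)$. Since $Y_1-tY=m^{1/2}\dot\ell_1$, \eqref{eq:parts} yields
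\begin{equation}\label{eq:stein}
\begin{aligned}
\E\{(W+D_-)\phi(W)+\phi'(W)\}&\ge\frac{m^{1/2}f(t)}\sigma\,\E\{\phi(W)\dot\ell_1\}-o(1)\\
&\ge-\frac AC\|\phi(W)\|_2-o(1).
\end{aligned}
\end{equation}

\emph{Step 3: the constant.} The pair $(W,D_-)$ is bounded in $L^2$, so along a further subsequence it converges in law to some $(\overline W,\overline D)$. The limit satisfies \eqref{eq:split} by Fatou's lemma and \eqref{eq:stein} by uniform integrability, in both cases without the $o(1)$ term.

Apply \eqref{eq:stein} to smoothed versions of $\min(h_*,n)+1/n$, and let $n\to\infty$. By dominated convergence, it holds for $\phi=h_*$. Moreover, $\|h_*(\overline W)\|_2\le A$. Using $\overline D^2\ge2\overline Dh_*(\overline W)-h_*(\overline W)^2$ and then \eqref{eq:certificate},
\[
\E(\overline D^2+\lambda\overline W^2)\ge\E\{\lambda\overline W^2-h_*(\overline W)^2-2\overline Wh_*(\overline W)-2h_*'(\overline W)\}-\frac AC\ge\Lambda-\frac AC.
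\]
By \eqref{eq:split}, $r_*\ge\lambda v+\Lambda-A/C$. Now let $C\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}(b)]
It suffices to consider an arbitrary sequence $\theta=\theta_m\in[0,C]^2$. In this proof, constants may depend on $C$ and $g$.

\emph{Preliminaries.} By DKW, $\sup|\widehat F_n-F_\theta|\le n^{-1/3}$ except on an event of probability $o(1/m)$. Since $D^2+Q^2=O(m)$, we may ignore that event. Outside it, $\widehat\sigma/\sigma\to1$ uniformly. Put $x=(J-K)/\sigma$. As $g$ is monotone on its support, comparison of sums with integrals shows that, given the data, $x$ converges in law to $g$ and has a bounded fourth moment.

Let $P_{(j)}$ denote the order statistics after the pilot values have been replaced by one. The replacement shifts each rank by at most $n=o(m^{1/2})$. The function $F^{-1}$ is Lipschitz and $\sup|F_\theta-F|=O(m^{-1/2})$. So, by DKW, all moments of
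\[
\Delta=m^{1/2}\max_j|P_{(j)}-F^{-1}(j/m)|
\]
are bounded. Represent uniform order statistics as normalized partial sums of exponential variables. Then, uniformly for $|j-K|$ at most a fixed multiple of $m^{1/2}$,
\begin{equation}\label{eq:linear}
P_{(j)}-P_{(K)}=\frac{j-K}{mf(t)}+o_p(m^{-1/2}),
\end{equation}
and $\zeta=mf(t)\{P_{(K)}-F_\theta^{-1}(K/m)\}/\sigma$ converges in law to $N(0,v)$.

\emph{Uniform integrability.} Put $\xi=1+|x|+\Delta$, which is bounded in $L^4$. Then $|Q|\le A\xi$. We claim that also $|D|\le A\xi$. This is trivial if $J=1$. If $J\ge2$, the bound on $g'/g$ gives $1-\rho\le A\xi m^{-1/2}$, so
\[
\rho\hq\ge q_*-A\xi m^{-1/2}.
\]
By Assumption~\ref{ass:concave}, $F^{-1}(u)/u$ has a positive continuous derivative on $(0,1)$. Hence, for $K/2\le r\le K$,
\[
mP_{(r)}/r\le q_*-c(K-r)/m+A\xi m^{-1/2}.
\]
Take $r=\lfloor K-A'\xi m^{1/2}\rfloor$ with $A'$ a sufficiently large constant. Then $r<J$. If $r\ge K/2$, the last two displays give $\widetilde P_{(r)}\le P_{(r)}/\rho\le\hq r/m$, so $R\ge r$. If $r<K/2$, then $K-R\le2(K-r)$. Since $R\le K$, the claim follows.

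\emph{The level.} With probability tending to one there is no clipping, so \eqref{eq:linear} gives $Q=\zeta+x+o_p(1)$. The two terms are asymptotically independent, and $\zeta$ has limiting mean zero. Thus $\E_\theta Q^2\to v+\mathcal V(g)$.

\emph{The count.} Write $\psi=g'/g$. With probability tending to one, $x<b$, and $1-\rho=\{\psi(x)+o_p(1)\}/\sigma$. Fix $\eta>0$ and put
\[
y=\{\psi(x)-x\}_++\eta,\qquad r=\lfloor K-y\sigma/(1-a)\rfloor.
\]
As $\psi\ge0$, we have $y\ge x_-+\eta$, so $r\le\min(K,J-1)$. By \eqref{eq:linear}, $mtf(t)=aK$ and $\sigma^2=aK(1-t)$,
\begin{align*}
\log\frac{m\widetilde P_{(r)}}{r\hq}
&=\log\frac{\widetilde P_{(r)}}{P_{(r)}}+\log\frac{P_{(r)}}{P_{(J)}}+\log\frac Kr+o_p(m^{-1/2})\\
&=\frac{(1-t)\psi(x)}\sigma-\frac{\sigma}{aK}\Bigl(x+\frac y{1-a}\Bigr)+\frac{y\sigma}{(1-a)K}+o_p(m^{-1/2})\\
&=\frac{\sigma}{aK}\{\psi(x)-x-y+o_p(1)\}.
\end{align*}
This is negative with probability tending to one, and then $R\ge r$. Hence $|D|\le\{\psi(x)-x\}_++\eta+o_p(1)$. Use uniform integrability and let $\eta\to0$ to obtain $\limsup\E_\theta D^2\le\mathcal D(g)$.
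\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compare}]
Here $c=1-2/\pi$.

(a) Let $Z$ be standard normal, so that $\operatorname{var}|Z|=c$. Let $g$ be the density of $W=\nu(\E|Z|-|Z|)$, where $\nu=s/c^{1/2}$. Then $g\in\mathcal G$, $\mathcal V(g)=s^2$ and $(g'/g)(W)=|Z|/\nu$. Therefore
\[
\mathcal D(g)\le\E(|Z|/\nu-W)^2=\nu^{-2}+2c+c\nu^2=c/s^2+2c+s^2.
\]

(b) Theorem~\ref{thm:minimax} implies that $\Lambda\le\mathcal D(g)+\lambda\mathcal V(g)$ for every $g\in\mathcal G$. By (a),
\[
\Lambda\le\min_s(\omega^2s^2+2c+c/s^2)=2c^{1/2}\omega+2c\le c^{1/2}(2+2\omega).
\]

(c) Take the density of $W=2^{1/2}-2^{-1/2}V$, with $V$ standard exponential. Then $\E W^2=1$ and $(g'/g)(W)-W=2^{-1/2}V$, whose second moment is one.

(d) Take $g(w)\propto e^{w|w|/2}\ind\{w\le s\}$, for which $g'/g=|w|$ and $\mathcal V(g)\le s^2$. The normalizing constant is at least $\int_0^se^{w^2/2}dw\ge(e^{s^2/2}-1)/s$. Its product with $\mathcal D(g)$ is $\int_{-\infty}^04w^2e^{-w^2/2}dw=2(2\pi)^{1/2}$.
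\end{proof}

\end{document}
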